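\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[A Formula for the Koplienko Spectral Shift Function]
{A Formula for the Koplienko \\ Spectral Shift Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained construction of the Koplienko spectral shift
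function (KoSSF) of two bounded self-adjoint operators whose difference is
Hilbert--Schmidt. The function is written down explicitly, with no use of Krein's
spectral shift function and no approximation by matrices or by trace class
perturbations. We obtain (i) the main theorem of Gesztesy, Pushnitski, and Simon in
full: the trace formula, positivity, the value of the $L^1$-norm, and the
$L^1$-stability estimate; and (ii) an answer to one of their questions: the KoSSFs
are exactly the nonnegative, integrable, lower semicontinuous functions of compact
support.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In 1984, Koplienko \cite{Kop} found what becomes of Krein's trace formula \cite{Kr}
when the difference $X=A-B$ of two self-adjoint operators lies in the
Hilbert--Schmidt class $\calI_2$ rather than in the trace class $\calI_1$. One
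replaces $f(A)-f(B)$ by the Taylor remainder
\begin{equation}\label{1.1}
\Gamma_f(A,B)=f(A)-f(B)-\frac{d}{d\alpha}\,f(B+\alpha(A-B))\bigg|_{\alpha=0},
\end{equation}
and there is then an integrable function $\eta$, the KoSSF, such that
\begin{equation}\label{1.2}
\tr(\Gamma_f(A,B))=\int_\bbR f''(\lambda)\,\eta(\lambda;A,B)\,d\lambda.
\end{equation}
For bounded $A,B$, the main theorem of Gesztesy--Pushnitski--Simon
\cite[Theorem~5.3]{GPS} gives \eqref{1.2} for all $f\in C^\infty(\bbR)$. It also says
that $\eta\geq0$, that $\int\eta=\frac12\|X\|_{\calI_2}^2$, and that $\eta$ depends
continuously on $A$, with an explicit bound in $L^1$. Our aim is a simpler proof of
this theorem.

The delicate point is that $\eta$ is a function and not merely a measure. In
\cite{Kop} and \cite{GPS}, $\eta$ is first built from Krein's spectral shift function
when $X\in\calI_1$, and is then obtained in general as the limit of a Cauchy sequence
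in $L^1$. Besides Krein's theorem, the proof in \cite{GPS} uses convexity of
$A\mapsto\tr(f(A))$, a limit from finite dimensions, and the Birman--Solomyak bound
for Lipschitz functions. Chattopadhyay--Sinha \cite{CS} avoid Krein's theorem by a
Weyl--von Neumann reduction to matrices, but again have to prove that a sequence of
approximants is Cauchy in $L^1$. For larger classes of $f$, see Peller \cite{Pe}, and
for remainders of higher order, see Potapov--Skripka--Sukochev \cite{PSS}.

None of these steps is needed here. Let $E_A,E_B$ be the spectral measures of $A,B$,
and let $\nu$ be the finite positive measure on $\bbR^2$ with
\begin{equation}\label{1.3}
\nu(S\times S')=\|E_A(S)XE_B(S')\|_{\calI_2}^2.
\end{equation}
We will show that
\begin{equation}\label{1.4}
\eta(\lambda;A,B)=\int_{\bbR^2}k(\lambda;x,y)\,d\nu(x,y),
\end{equation}
where
\begin{equation}\label{1.5}
k(\lambda;x,y)=\begin{cases}
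\dfrac{\abs{x-\lambda}}{(x-y)^2}, & \min(x,y)<\lambda<\max(x,y),\\[2mm]
0, & \text{otherwise}.
\end{cases}
\end{equation}
There are two steps. First, Duhamel's formula, applied twice in a suitable order,
expresses $\tr(\Gamma_f(A,B))$ as the $\nu$-integral of a weighted average of $f''$
over the interval between $x$ and $y$. Second, $\nu$ gives no mass to the diagonal
$x=y$, so each of these averages is given by a density, namely \eqref{1.5}. The
computation in the first step also yields the stability estimate.

The closest precursor of \eqref{1.4} is in Dykema--Skripka \cite{DS}. They use
multiple spectral measures that mix $E_A$ and $E_B$, and they write spectral shift
functions as integrals of basic splines, of which \eqref{1.5} is one. They do this for
Krein's function in a finite von Neumann algebra, and for higher orders in finite
dimensions. Multiple spectral measures are developed further in Skripka \cite{Sk}.
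So the idea of integrating a spline is not new. Our contribution is to show that, with
the positive measure \eqref{1.3}, it gives the whole theorem for every
$X\in\calI_2$ directly. Treating left and right multiplication as commuting operators
on $\calI_2$ is the starting point of the double operator integrals of
Birman--Solomyak (see \cite{BS}), although we use no theorem from that theory.

The two steps are carried out in Sections~\ref{s2} and \ref{s3}, and the main theorem
follows in Section~\ref{s4}. In Section~\ref{s5}, we use \eqref{1.4} to answer
\cite[Open Question~11.3]{GPS}.

Hilbert spaces are complex and separable, $\|\cdot\|$ is the operator norm, and the
derivative in \eqref{1.1} is taken in that norm. From operator theory we assume only
the spectral theorem for two commuting bounded self-adjoint operators and the basic
facts on trace ideals \cite[Chs.~2, 3]{STI}: $\calI_2$ is a Hilbert space under
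$\langle Y,Z\rangle=\tr(Y^*Z)$, the trace is cyclic, $\|Y\|\leq\|Y\|_{\calI_2}$, and
$\|YZ\|_{\calI_1}\leq\|Y\|_{\calI_2}\|Z\|_{\calI_2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duhamel's Formula and a Trace Identity}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $f\in C_0^\infty(\bbR)$ is fixed, and we write
$f(x)=\int_\bbR e^{itx}\varphi(t)\,dt$ with $\varphi$ a Schwartz function. For
bounded self-adjoint operators $A,B,Y$, set
\begin{equation}\label{2.1}
T_{A,B}(Y)=\int_\bbR it\,\varphi(t)\int_0^1 e^{itsA}\,Y\,e^{it(1-s)B}\,ds\,dt.
\end{equation}
Differentiating $e^{itrA}e^{it(s-r)B}$ and $e^{it(s-r)B}e^{itrA}$ in $r$ gives the two
forms of Duhamel's formula,
\begin{align}
e^{itsA}-e^{itsB}&=it\int_0^s e^{itrA}(A-B)e^{it(s-r)B}\,dr \label{2.2}\\
&=it\int_0^s e^{it(s-r)B}(A-B)e^{itrA}\,dr. \label{2.3}
\end{align}
We have
\begin{equation}\label{2.4}
f(A)-f(B)=T_{A,B}(A-B),\qquad
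\frac{d}{d\alpha}\,f(B+\alpha Y)\bigg|_{\alpha=0}=T_{B,B}(Y).
\end{equation}
Indeed, the first identity is \eqref{2.2} at $s=1$, integrated against $\varphi$. It
shows that the difference quotient in the second is $T_{B+\alpha Y,B}(Y)$, which tends
to $T_{B,B}(Y)$ in norm by dominated convergence. If $f$ is real, then
$\overline{\varphi(t)}=\varphi(-t)$, and the substitution $(t,s)\mapsto(-t,1-s)$ gives
\begin{equation}\label{2.5}
T_{A,B}(Y)^*=T_{B,A}(Y).
\end{equation}

The maps $L_A\colon Z\mapsto AZ$ and $R_B\colon Z\mapsto ZB$ are commuting bounded
self-adjoint operators on the Hilbert space $\calI_2$, with spectral projections
$Z\mapsto E_A(S)Z$ and $Z\mapsto ZE_B(S)$. For a bounded Borel function $h$ on
$\bbR^2$, the spectral theorem therefore defines an operator $h(L_A,R_B)$ on
$\calI_2$. Its norm is at most the supremum of $\abs{h}$ over
$\sigma(A)\times\sigma(B)$, and
\begin{equation}\label{2.6}
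h(L_A,R_B)Z=u(A)Zv(B)\quad\text{if } h(x,y)=u(x)v(y).
\end{equation}

\begin{proposition}\label{P2.1}
Let $A,B,Y$ be bounded self-adjoint operators with $X=A-B\in\calI_2$ and
$Y\in\calI_2$. Then $T_{A,B}(Y)-T_{B,B}(Y)\in\calI_1$ and
\begin{equation}\label{2.7}
\tr\big(T_{A,B}(Y)-T_{B,B}(Y)\big)=\langle X,h_f(L_A,R_B)Y\rangle,
\end{equation}
where
\begin{equation}\label{2.8}
h_f(x,y)=\int_0^1(1-r)\,f''(rx+(1-r)y)\,dr.
\end{equation}
In particular, if $\abs{f''}\leq1$ on an interval containing
$\sigma(A)\cup\sigma(B)$, then
\begin{equation}\label{2.9}
\big|\tr\big(T_{A,B}(Y)-T_{B,B}(Y)\big)\big|
\leq\tfrac12\,\|A-B\|_{\calI_2}\|Y\|_{\calI_2}.
\end{equation}
\end{proposition}

\begin{remark}
Iterating Duhamel's formula is standard; see \cite[Sect.~2]{GPS} or \cite{CS}. What
matters is to use \eqref{2.3}, rather than \eqref{2.2}, the second time. This puts both
exponentials of $B$ on the outside, where they merge under the trace.
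\end{remark}

\begin{proof}
By \eqref{2.1} and \eqref{2.3}, $T_{A,B}(Y)-T_{B,B}(Y)$ equals
\[
\int_\bbR(it)^2\varphi(t)\iint_{0\leq r\leq s\leq1}
e^{it(s-r)B}\,X\,e^{itrA}\,Y\,e^{it(1-s)B}\,dr\,ds\,dt.
\]
The product of five operators is $\calI_1$-continuous in $(r,s,t)$, with trace norm at
most $\|X\|_{\calI_2}\|Y\|_{\calI_2}$. So the integral converges in $\calI_1$, and we
may take the trace inside. By cyclicity and \eqref{2.6}, the trace of the product is
\[
\tr\big(Xe^{itrA}Ye^{it(1-r)B}\big)
=\big\langle X,e^{it(rL_A+(1-r)R_B)}Y\big\rangle.
\]
This does not depend on $s$, so integration over $s\in[r,1]$ produces the factor
$1-r$. Since $\int_\bbR(it)^2\varphi(t)e^{it\lambda}\,dt=f''(\lambda)$, the spectral
theorem and Fubini's theorem give \eqref{2.7}. Under the last hypothesis,
$\abs{h_f}\leq\frac12$ on $\sigma(A)\times\sigma(B)$, and \eqref{2.9} follows from the
Cauchy--Schwarz inequality.
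\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Diagonal Carries No Mass}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A,B$ be bounded and self-adjoint with $X=A-B\in\calI_2$. We define $\nu$ to be
the joint spectral measure of $L_A$ and $R_B$ in the vector $X$, that is,
\begin{equation}\label{3.1}
\nu(\Omega)=\|\chi_\Omega(L_A,R_B)X\|_{\calI_2}^2,\quad
\Omega\subset\bbR^2\text{ Borel}.
\end{equation}
It is a positive measure on $\sigma(A)\times\sigma(B)$ of total mass
$\|X\|_{\calI_2}^2$, and it satisfies \eqref{1.3} by \eqref{2.6}.

\begin{lemma}\label{L3.1}
The diagonal $\Delta=\{(x,x)\,|\,x\in\bbR\}$ has $\nu(\Delta)=0$.
\end{lemma}

\begin{remark}
For matrices, this just says that $E_A(\{x\})(A-B)E_B(\{x\})=0$. To allow for
continuous spectrum, we replace points by short intervals.
\end{remark}

\begin{proof}
Let $Z=\chi_\Delta(L_A,R_B)X$. We must show that $Z=0$. For $n\in\bbN$, put
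$I_j=[j/n,(j+1)/n)$, $\Omega_n=\bigcup_{j\in\bbZ}I_j\times I_j$, and
\[
Z_n=\chi_{\Omega_n}(L_A,R_B)X=\sum_jE_A(I_j)XE_B(I_j),
\]
where only finitely many terms are nonzero. Writing $X=(A-c)-(B-c)$ with $c$ the
midpoint of $I_j$, we see that the $j$th term has operator norm at most $1/n$. The
terms have mutually orthogonal ranges, so for every vector $v$,
\[
\|Z_nv\|^2\leq n^{-2}\sum_j\|E_B(I_j)v\|^2=n^{-2}\|v\|^2.
\]
Thus $\|Z_n\|\to0$. On the other hand, since $\Delta\subset\Omega_n$ and $\nu$ is
finite,
\[
\|Z_n-Z\|_{\calI_2}^2=\nu(\Omega_n\setminus\Delta)
\leq\nu(\{0<\abs{x-y}<1/n\})\to0.
\]
Hence $\|Z\|\leq\|Z_n\|+\|Z_n-Z\|_{\calI_2}\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the KoSSF}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove \cite[Theorem~5.3]{GPS}, together with formula \eqref{1.4}.

\begin{theorem}\label{T4.1}
Let $A,B$ be bounded self-adjoint operators with $A-B\in\calI_2$, and let
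$M=\max(\|A\|,\|B\|)$. For every $f\in C^\infty(\bbR)$, the derivative in \eqref{1.1}
exists and $\Gamma_f(A,B)\in\calI_1$. There is a unique
$\eta(\dott;A,B)\in L^1(\bbR)$ vanishing outside $(-M,M)$ for which \eqref{1.2} holds
for all such $f$. It is given by \eqref{1.4} and satisfies
\begin{equation}\label{4.1}
\eta(\dott;A,B)\geq0,\qquad
\int_\bbR\eta(\lambda;A,B)\,d\lambda=\tfrac12\,\|A-B\|_{\calI_2}^2.
\end{equation}
If $A,B,C$ are bounded and self-adjoint with $A-C\in\calI_2$ and $B-C\in\calI_2$, then
\begin{equation}\label{4.2}
\begin{split}
&\int_\bbR\abs{\eta(\lambda;A,C)-\eta(\lambda;B,C)}\,d\lambda\\
&\qquad\leq\|A-B\|_{\calI_2}
\big[\tfrac12\,\|A-B\|_{\calI_2}+\|B-C\|_{\calI_2}\big].
\end{split}
\end{equation}
\end{theorem}

\begin{remarks}
1. For matrices with orthonormal eigenbases $Au_j=x_ju_j$ and
$Bv_\ell=y_\ell v_\ell$, the identity \eqref{4.4} below reads
\[
\tr(\Gamma_f(A,B))=\sum_{j,\ell}\abs{\langle u_j,v_\ell\rangle}^2
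\big[f(x_j)-f(y_\ell)-f'(y_\ell)(x_j-y_\ell)\big].
\]
This is the computation behind the classical proof of Klein's inequality (cf.\
\cite[Sect.~2.5]{Ru}).

\smallskip
2. The splitting \eqref{4.5} below refines the corrected chain rule of \cite{GPS}. Each
of its three terms is covered by Proposition~\ref{P2.1}, which is why the
Birman--Solomyak bound is not needed.
\end{remarks}

\begin{proof}
Let $X=A-B$. For $x\neq y$ and continuous $g$, the substitution
$\lambda=rx+(1-r)y$ gives
\begin{equation}\label{4.3}
\int_0^1(1-r)\,g(rx+(1-r)y)\,dr=\int_\bbR g(\lambda)\,k(\lambda;x,y)\,d\lambda.
\end{equation}
By Lemma~\ref{L3.1}, this applies to $\nu$-a.e.\ $(x,y)$. Define $\eta$ by
\eqref{1.4}. It is nonnegative, and it vanishes outside $(-M,M)$ because $\nu$ is
carried by $[-M,M]^2$. By \eqref{4.3} with $g=1$ and Tonelli's theorem,
$\int\eta=\frac12\nu(\bbR^2)=\frac12\|X\|_{\calI_2}^2$. This is \eqref{4.1}.

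Multiplying $f$ by a smooth cutoff equal to $1$ near $[-M,M]$ changes neither
\eqref{1.1} nor the right-hand side of \eqref{1.2}, so we may assume
$f\in C_0^\infty(\bbR)$. By \eqref{2.4}, the derivative exists and
$\Gamma_f(A,B)=T_{A,B}(X)-T_{B,B}(X)$. By Proposition~\ref{P2.1} with $Y=X$, this
operator is trace class and
\begin{equation}\label{4.4}
\tr(\Gamma_f(A,B))=\int_{\bbR^2}h_f(x,y)\,d\nu(x,y).
\end{equation}
Now \eqref{4.3} with $g=f''$ and Fubini's theorem give \eqref{1.2}. Uniqueness holds
because every function in $C_0^\infty(\bbR)$ is $f''$ for some $f\in C^\infty(\bbR)$.

For \eqref{4.2}, let $g\in C_0^\infty(\bbR)$ be real with $\abs{g}\leq1$. Choose a real
$f\in C_0^\infty(\bbR)$ with $f''=g$ on $[-N,N]$, where $N=\max(\|A\|,\|B\|,\|C\|)$. By
\eqref{2.4}, the linearity of $T_{C,C}$, and \eqref{2.5},
\begin{equation}\label{4.5}
\begin{split}
\Gamma_f(A,C)-\Gamma_f(B,C)&=T_{A,B}(X)-T_{C,C}(X)\\
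&=\big[T_{A,B}(X)-T_{B,B}(X)\big]\\
&\quad-\big[T_{C,B}(X)-T_{B,B}(X)\big]^*\\
&\quad+\big[T_{B,C}(X)-T_{C,C}(X)\big].
\end{split}
\end{equation}
Take traces, using \eqref{1.2} on the left. On the right, apply \eqref{2.9} with $Y=X$
to the pairs $(A,B)$, $(C,B)$, and $(B,C)$. The result is
\[
\begin{split}
&\bigg|\int_\bbR g(\lambda)\big[\eta(\lambda;A,C)-\eta(\lambda;B,C)\big]\,
d\lambda\bigg|\\
&\qquad\leq\tfrac12\,\|X\|_{\calI_2}\big[\|A-B\|_{\calI_2}+2\|B-C\|_{\calI_2}\big].
\end{split}
\]
The supremum over $g$ gives \eqref{4.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Which Functions Occur as a KoSSF?}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gesztesy, Pushnitski, and Simon showed that every nonnegative Riemann integrable
function of compact support is a KoSSF \cite[Theorem~6.1]{GPS}. They asked whether
these are the only ones, whether all nonnegative $L^1$-functions of compact support
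occur, or whether the truth lies in between \cite[Open Question~11.3]{GPS}. Formula
\eqref{1.4} settles this.

\begin{theorem}\label{T5.1}
An element of $L^1(\bbR)$ is the KoSSF of a pair of bounded self-adjoint operators with
Hilbert--Schmidt difference if and only if it agrees a.e.\ with a lower semicontinuous
function $g\colon\bbR\to[0,\infty]$ of compact support.
\end{theorem}

\begin{remarks}
1. A Riemann integrable function is continuous a.e., so it agrees a.e.\ with its lower
semicontinuous envelope. Thus \cite[Theorem~6.1]{GPS} is a special case. Unbounded
functions such as $\lambda^{-1/2}\chi_{(0,1)}(\lambda)$ also occur.

\smallskip
2. If $K$ is compact and nowhere dense with positive measure, then $\chi_K$ is not a
KoSSF. For if $g=\chi_K$ a.e.\ with $g$ lower semicontinuous, then $\{g>\frac12\}$ is
open and nonempty, so it contains an interval disjoint from $K$, a contradiction.

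\smallskip
3. The $2\times2$ blocks and the packing by squares in the proof of sufficiency are
taken from \cite{GPS}.
\end{remarks}

\begin{proof}
For fixed $(x,y)$, the function $k(\dott;x,y)$ is positive and continuous on an open
(possibly empty) interval and zero elsewhere, so it is lower semicontinuous. By Fatou's
lemma, so is the function \eqref{1.4}. This proves necessity.

Conversely, let $g$ be as stated and integrable. If $g\equiv0$, take $A=B$. Otherwise,
$\{(\lambda,s)\,|\,0<s<g(\lambda)\}$ is a nonempty open subset of $\bbR^2$, and hence a
countable disjoint union of half-open dyadic squares. Let $[a_n,b_n)$ be their
projections onto the $\lambda$-axis. Computing the lengths of vertical sections and the
total area, we find
\[
g=\sum_n(b_n-a_n)\chi_{[a_n,b_n)},\qquad
\sum_n(b_n-a_n)^2=\int_\bbR g(\lambda)\,d\lambda<\infty.
\]
On $\bigoplus_n\bbC^2$, let $A=\bigoplus_n\diag(a_n,b_n)$ and
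$B=\bigoplus_n\diag(b_n,a_n)$. These operators are bounded because $g$ has compact
support, and $A-B\in\calI_2$. By \eqref{1.3},
\[
\nu=\sum_n(b_n-a_n)^2\big(\delta_{(a_n,b_n)}+\delta_{(b_n,a_n)}\big).
\]
So \eqref{1.4} becomes
\[
\eta(\lambda;A,B)=\sum_n\big[(\lambda-a_n)+(b_n-\lambda)\big]
\chi_{(a_n,b_n)}(\lambda),
\]
which equals $g(\lambda)$ outside a countable set.
\end{proof}

The corresponding question for $A-B\in\calI_1$ \cite[Open Question~11.4]{GPS} is not
settled by this argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BS} M.~Sh.~Birman and M.~Z.~Solomyak, \emph{Double operator integrals in a
Hilbert space}, Integral Equations Operator Theory \textbf{47} (2003), 131--168.

\bibitem{CS} A.~Chattopadhyay and K.~B.~Sinha, \emph{Koplienko trace formula},
Integral Equations Operator Theory \textbf{73} (2012), 573--587; arXiv:1204.0167.

\bibitem{DS} K.~Dykema and A.~Skripka, \emph{Higher order spectral shift}, J. Funct.
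Anal. \textbf{257} (2009), 1092--1132; arXiv:0812.3441.

\bibitem{GPS} F.~Gesztesy, A.~Pushnitski, and B.~Simon, \emph{On the Koplienko spectral
shift function, I. Basics}, Zh. Mat. Fiz. Anal. Geom. \textbf{4} (2008), 63--107;
arXiv:0705.3629.

\bibitem{Kop} L.~S.~Koplienko, \emph{The trace formula for perturbations of nonnuclear
type}, Sibirsk. Mat. Zh. \textbf{25} (1984), 62--71; English transl., Siberian Math. J.
\textbf{25} (1984), 735--743.

\bibitem{Kr} M.~G.~Krein, \emph{On the trace formula in perturbation theory}, Mat.
Sbornik N.S. \textbf{33(75)} (1953), 597--626 (Russian).

\bibitem{Pe} V.~V.~Peller, \emph{An extension of the Koplienko--Neidhardt trace
formulae}, J. Funct. Anal. \textbf{221} (2005), 456--481; arXiv:math/0403327.

\bibitem{PSS} D.~Potapov, A.~Skripka, and F.~Sukochev, \emph{Spectral shift function of
higher order}, Invent. Math. \textbf{193} (2013), 501--538; arXiv:0912.3056.

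\bibitem{Ru} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New
York, 1969.

\bibitem{STI} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
Mathematical Surveys and Monographs, vol.~120, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Sk} A.~Skripka, \emph{Multiple operator integrals and spectral shift},
Illinois J. Math. \textbf{55} (2011), 305--324; arXiv:0907.0432.

\end{thebibliography}

\end{document}
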